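\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theoremM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hH}{\widehat{H}}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Embedded primes for $BPGL_n$]{Nilpotent classes and embedded primes in the Chow ring and cohomology of $BPGL_n$}
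\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $r\geq2$ the $p$-adic valuation of $n$. We show that the Chow ring of $BPGL_n$ over the complex numbers contains nilpotent classes which are nonzero in cohomology. They give $r(r-1)/2$ embedded primes of the mod $p$ Chow ring and of the mod $p$ cohomology. We also determine the support of the ideal of cohomology classes that vanish on all elementary abelian $p$-subgroups. Its dimension is $n/p^2+1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Most of what is known about torsion in the Chow ring and cohomology of $BPGL_n$ comes from restricting to elementary abelian subgroups. Such restrictions lose only nilpotent classes. This paper is about the classes that are lost, and about how they depend on the $p$-adic valuation of $n$.

\subsection*{Notations}
All algebraic groups are linear and defined over $\C$.
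\begin{itemize}
\item $p$: an odd prime. ``Elementary abelian'' always refers to $p$.
\item $r$: the $p$-adic valuation of $n$.
\item $\CH^*(BG)$: Totaro's Chow ring \cite{To}, and $\Ch^*(BG)=\CH^*(BG)/p$.
\item $H^*$: singular cohomology with coefficients in $\F$. Prime ideals and annihilators are taken in the even part $H^{ev}$.
\item $\cl$: the cycle class map to $H^*$.
\item $\fp_A$: for an elementary abelian subgroup $A\subset G$, the prime ideal of classes in $\Ch^*(BG)$, or in $H^{ev}(BG)$, which are nilpotent on $A$. Its dimension is the rank of $A$.
\item $V^{2s}\subset PGL_{p^s}$: the non-toral subgroup $(\Z/p)^{2s}$, which is the image of the extraspecial group $p_+^{1+2s}$.
\item $\rho=\rho_{p,0}\in\CH^{p+1}(BPGL_n)$: the $p$-torsion class of \cite{Gu}.
\end{itemize}

Following work of Vezzosi \cite{Ve} on $PGL_3$, Vistoli \cite{Vi} showed that $\CH^*(BPGL_p)$ is detected by the maximal torus together with $V^2$. In particular, this ring is reduced. For general $n$, Gu \cite{Gu} used $V^{2r}$ to find $2r$ algebraically independent torsion classes, and in \cite{Gu2} he studied $H^*(BPU_{p^r})$ modulo nilpotents.

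Adams conjectured that, at odd primes, elementary abelian subgroups detect the cohomology of $BG$ for every connected compact Lie group $G$. Vavpeti\v c and Viruel \cite{VV} proved this for $PU_p$, and Fan \cite{Fa} disproved it for $PU_{p^2}$. Fan's theorem is the closest earlier result to ours. For other connected groups, see Kameko \cite{Ka} on nilpotents in mod $2$ cohomology, and Yagita \cite{Ya} on Chow classes which are undetected because they vanish in cohomology.

Our first theorem shows that Vistoli's detection theorem fails whenever $p^2\mid n$. The failure is already visible among algebraic cohomology classes.

\begin{theoremM}\label{thm:nil}
If $p^2\mid n$, then $\CH^*(BPGL_n)$ contains a nilpotent multiple of $\rho_{p,0}$ whose image in $H^*(BPU_n)$ is nonzero. It restricts to zero on the maximal torus and on every elementary abelian subgroup.
\end{theoremM}

Each further factor of $p$ in $n$ produces nilpotent classes with new supports. For $s+k\leq r$, put $E=(\Z/p)^k$ and $l=n/p^{s+k}$. Write
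\[\C^n=\C^{p^s}\otimes\C[E]\otimes\C^l.\]
The characters of $E$ act diagonally on the second factor, and $\mu_p^l$ acts diagonally on the third. This gives an elementary abelian subgroup
\begin{equation}\label{eq:A}
A_{s,k}=V^{2s}\times\Hom(E,\mu_p)\times\mu_p^l/\mu_p\subset PGL_n
\end{equation}
of rank $2s+k+l-1$. We write $\fp_{s,k}$ for $\fp_{A_{s,k}}$.

\begin{theoremM}\label{thm:primes}
For all $s\geq0$ and $k\geq2$ with $s+k\leq r$, there is a nilpotent $p$-torsion class $\nu_{s,k}\in\CH^*(BPGL_n)$ such that
\[
\begin{cases}
\sqrt{\Ann(\nu_{s,k})}=\fp_{s,k}&\text{in }\Ch^*(BPGL_n),\\
\sqrt{\Ann(\cl\nu_{s,k})}=\fp_{s,k}&\text{in }H^{ev}(BPU_n).
\end{cases}
\]
These $r(r-1)/2$ primes are distinct, and none of them is minimal. The classes $\nu_{0,k}$ are multiples of $\rho_{p,0}$.
\end{theoremM}

Thus the $\fp_{s,k}$ are embedded primes of $H^*(BPU_n)$. They are also embedded primes of $\Ch^*(BPGL_n)$, in the sense of weakly associated primes; we do not assume that this ring is Noetherian.

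In cohomology there is a converse. Let $\mathfrak D(n)\subset H^*(BPU_n)$ be the ideal of classes which vanish on all elementary abelian subgroups.

\begin{theoremM}\label{thm:support}
Every embedded prime of $H^*(BPU_n)$ contains one of $\fp_{0,2},\dots,\fp_{r-2,2}$, and
\[\operatorname{Supp}\mathfrak D(n)=\bigcup_{s=0}^{r-2}V(\fp_{s,2}).\]
In particular, $\mathfrak D(n)$ has Krull dimension exactly $n/p^2+1$ if $p^2\mid n$, and is zero otherwise.
\end{theoremM}

The maximal elementary abelian subgroups of $PU_{p^r}$ all have rank at least $2r$. The following should be compared with this.

\begin{corollary}\label{cor:depth}
For $r\geq2$, the depth of $H^*(BPU_{p^r})$ is at most $r$. There is a nonzero algebraic class in this ring which vanishes on the centralizer of every elementary abelian subgroup of rank greater than $r$.
\end{corollary}

\begin{remark}
We do not obtain the complete list of associated primes. Theorem \ref{thm:support} leaves open whether there are further ones containing some $\fp_{s,2}$. We also do not determine the exact depth, or treat $p=2$.
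\end{remark}

\subsection{Outline of proofs}
Let $H_k\subset PGL_{p^k}$ be the subgroup generated by the diagonal torus $T$ and $V^{2k}$, so that $H_k=T\rtimes E$. The main step is to show that the negative Tate cohomology group $\hH^{-2}(E,\F)$ injects into $H^2(E,H^{4p}(BT))$. This shows that the product of $\rho$ with the transfer of a certain Euler class is nonzero on $BH_k$. For $k\geq2$ the product is supported on the center of $H_k$.

The centralizer of $A_{s,k}$ retracts onto $H_k$. We carry the class from this centralizer to $PGL_n$ by a transfer defined on Chow rings. Theorem \ref{thm:support} is reduced to the case $n=p$ by a Bia\l ynicki-Birula decomposition.

\subsection{Organization of the paper}
Section \ref{sec:pre} collects background results. Section \ref{sec:sym} contains the computation in Tate cohomology, and Section \ref{sec:nu} constructs the class on $BH_k$. The transfer is studied in Section \ref{sec:transfer}. Theorems \ref{thm:nil} and \ref{thm:primes} and Corollary \ref{cor:depth} are proved in Section \ref{sec:primes}, and Theorem \ref{thm:support} in Section \ref{sec:support}.

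\section{Preliminaries on elementary abelian subgroups}\label{sec:pre}
We use equivariant Chow rings \cite{EG}, the transfer $\tr$ from a subgroup of finite index, Mackey's formula, and the K\"unneth formula for $G\times\mu_p$; see \cite[Section 4]{Vi}. In cohomology we pass freely between a group and a maximal compact subgroup.

Fix a primitive $p$th root of unity. If $B$ is elementary abelian and $\Omega$ is a field of characteristic $p$, the ring homomorphisms $\Ch^*(BB)\to\Omega$ are the points of $B\otimes\Omega$. Two such points, for subgroups of $G$, are \emph{conjugate} if an element of $G$ carries the smallest subgroup supporting the first to the smallest subgroup supporting the second, and the first point to the second.

\begin{theorem}[Quillen \cite{Qu} for cohomology, Hemminger \cite{He} for Chow rings]\label{thm:Q}
Let $h$ be $\Ch^*$ or $H^{ev}$. The restriction map $h(BG)\to\lim_B h(BB)$, where $B$ runs over the elementary abelian subgroups of $G$, is an $F$-isomorphism. Consequently:
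\begin{enumerate}
\item a class vanishing on all $B$ is nilpotent;
\item for $\Omega$ algebraically closed, the ring homomorphisms $h(BG)\to\Omega$ correspond bijectively to the conjugacy classes of points of the spaces $B\otimes\Omega$;
\item $\fp_B\subset\fp_A$ if and only if $A$ is conjugate to a subgroup of $B$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:central}
Let $A$ be a central elementary abelian subgroup of $C$. Let $\Sigma$ be the set of homogeneous elements of $H^{ev}(BC)\setminus\fp_A$.
\begin{enumerate}
\item The elements of $\Sigma$ are not zero divisors in $H^*(BC)$.
\item For a smooth projective $C$-variety $Y$, restriction gives an isomorphism
\[\Sigma^{-1}H_C^*(Y)\cong\Sigma^{-1}H_C^*(Y^A).\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is due to Duflot \cite{Du1}, and we recall the argument of \cite{BH}. Multiplication $A\times C\to C$ gives an injective ring homomorphism
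\[H^*(BC)\to(H^*(BA)/\mathrm{nil})\otimes H^*(BC).\]
Filter the target by the degree of the second factor. The image of $f\in\Sigma$ has lowest term $f|_A\otimes1$, which is not a zero divisor.

For (2), the localization theorem \cite[III.3]{tD} reduces us to the following claim: if a closed subgroup $K$ of a maximal compact subgroup of $C$ does not contain $A$, then some element of $\Sigma$ vanishes on $K$. Suppose instead that the kernel of restriction to $K$ lies in $\fp_A$. Since $H^*(BK)$ is finite over $H^{ev}(BC)$, the prime $\fp_A$ lifts to $H^{ev}(BK)$. Hence $\fp_A\supset\fp_B$ for some $B\subset K$. By Theorem \ref{thm:Q} and the centrality of $A$, we get $A\subset K$.
\end{proof}

We need two properties of $\rho$. First, by \cite[Section 5]{Gu}, its restriction to $V^2\subset PGL_p$ is a nonzero multiple of
\begin{equation}\label{eq:rhoV}
\xi^p\eta-\xi\eta^p\in\Ch^*(BV^2)=\F[\xi,\eta].
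\end{equation}
Second, its pullback along a homomorphism $G\to PGL_n$ depends only on the induced central extension of $G$ by $\Gm$. Indeed, $\rho$ is obtained by a motivic cohomology operation from a class $\bar\zeta_1\in H_M^{3,2}(-;\F)$, whose image in $H^3$ is the reduction of the topological class of this extension \cite[Section 3]{Gu}. The map $H_M^{3,2}(-;\F)\to H^3$ is injective by the Beilinson--Lichtenbaum theorem.

\section{On the symmetric powers of the augmentation ideal}\label{sec:sym}
Let $E$ be a nontrivial elementary abelian group, written additively. It acts by translation on
\[R=\F[x_g\mid g\in E].\]
Let $S\subset R$ be the subalgebra generated by the differences $x_g-x_h$. Then $R=S[x]$, where $x=x_0$. Subscripts denote polynomial degrees.

For $0\neq c\in E$, let $P=\langle c\rangle$ and let $\sigma$ be the action of $c$. We write $\Tr_P=\sum_i\sigma^i=(\sigma-1)^{p-1}$. Let $\eta$ be a generator of $H^2(P,\F)$; it is invertible in Tate cohomology. Put
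\[N_c=\prod_{i=0}^{p-1}(x_{(i+1)c}-x_{ic})\in S_p^P.\]
The goal of this section is the following.

\begin{proposition}\label{pro:key}
The class $\cores_P^E(\eta N_c^2)\in H^2(E,S_{2p})$ is nonzero.
\end{proposition}

Define operators $D_j$ on $R$ by $\varphi(x_g+t)=\sum_jD_j(\varphi)t^j$. They are $E$-equivariant and $S$-linear, and $D_j(x^i)=\binom ijx^{i-j}$. Hence
\[L=\bigcap_{j\geq p}\ker D_j=\bigoplus_{i<p}Sx^i\]
is an $E$-submodule, and we have exact sequences
\begin{gather}
0\to S_d\to L_d\xrightarrow{D_1}L_{d-1}\xrightarrow{D_{p-1}}S_{d-p}\to0,\label{eq:four}\\
0\to L_d\to R_d\xrightarrow{D_p}R_{d-p}\to0\qquad(d<p^2).\label{eq:three}
\end{gather}
Let $y\in H^2(E,S_p)$ be the class of \eqref{eq:four} for $d=p$. By $S$-linearity, the iterated connecting map of \eqref{eq:four} is multiplication by $y$ for every $d$, up to sign.

The monomials form a permutation basis of $R_d$, and the order of the stabilizer of a monomial divides $d$. So $R_d$ is a free $\F E$-module when $p\nmid d$. By \eqref{eq:three},
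\begin{equation}\label{eq:free}
L_d\text{ is free if }p\nmid d\text{ and }d<p^2.
\end{equation}
In $R_p$ and $R_{2p}$ the stabilizers have order at most $p$. Therefore, if $M$ is a direct summand of either module, then
\begin{equation}\label{eq:cor}
\hH^*(E,M)=\sum_{|P|=p}\cores_P^E\hH^*(P,M).
\end{equation}

The first part of the next lemma is the familiar periodicity of symmetric powers for a cyclic group.

\begin{lemma}\label{lem:cyclic}
\leavevmode
\begin{enumerate}
\item Multiplication by $N_c$ is a split injection of $P$-modules $S\to S$.
\item If $E=P$, then $y:\hH^j(P,S_d)\to\hH^{j+2}(P,S_{d+p})$ is bijective for $d=0,1$.
\item For any $E$, the class $y|_P$ is a nonzero scalar multiple of $\eta N_c$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a homomorphism $\chi:E\to\F$ with $\chi(c)=1$. The substitution $x_g\mapsto x_g+\chi(g)t$ gives an equivariant map $S\to S[t]$, which sends $N_c$ to a monic polynomial of degree $p$ in $t$. Division with remainder gives $S=N_cS\oplus S'$, where $S'$ consists of the elements whose image has degree less than $p$ in $t$. Both summands are $P$-stable.

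(2) Here $R_p$ is the direct sum of a free module and the line spanned by $M=\prod_gx_g$. Since $D_pM=1$, the module $L_p\cong R_p/\F M$ is free. The modules $L_{p-1}$ and $L_{p+1}$ are free by \eqref{eq:free}. Now apply \eqref{eq:four}.

(3) If $E=P$, then $y$ spans $H^2(P,S_p)$ by (2), and $\eta N_c\neq0$ by (1). The general case follows from the naturality of \eqref{eq:four} under the inclusion $\F[x_g\mid g\in P]\subset R$.
\end{proof}

\begin{lemma}\label{lem:first}
The map $y:\hH^{-2}(E,\F)\to\hH^0(E,S_p)$ is injective.
\end{lemma}
\begin{proof}
Let $K=D_1(L_p)=\ker(D_{p-1}:R_{p-1}\to\F)$. Since $L_{p-1}=R_{p-1}$ is free, we must show that $D_1$ induces the zero map
\[\hH^{-1}(E,L_p)\to\hH^{-1}(E,K).\]
As $D_1(x^p)=0$, we have $D_1(R_p)=K$. So the map factors through $\hH^{-1}(E,R_p)$. By \eqref{eq:cor}, it is enough to show that $\hH^{-1}(P,R_p)\to\hH^{-1}(P,K)$ is zero for each subgroup $P=\langle c\rangle$ of order $p$.

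The source is spanned by the $P$-fixed monomials $M=\prod_ix_{g+ic}$. With $m=M/x_g$ we have
\[D_1M=\Tr_P(m)=(\sigma-1)\bigl((\sigma-1)^{p-2}m\bigr).\]
Since $p\geq3$ and $D_{p-1}$ is equivariant, $(\sigma-1)^{p-2}m$ lies in $K$. Hence $D_1M$ is zero in $\hH^{-1}(P,K)$.
\end{proof}

\begin{lemma}\label{lem:second}
The map $y:\hH^0(E,S_p)\to H^2(E,S_{2p})$ is injective.
\end{lemma}
\begin{proof}
We first show that the surjection $D_p:R_{2p}\to R_p$ splits. It suffices to lift each monomial $M\in R_p$ to an element fixed by the stabilizer of $M$. Suppose that this stabilizer is a group $P$ of order $p$. Then
\[D_p(M^2)=2M+\sum_{0<i<p}D_iM\cdot D_{p-i}M.\]
For $0<i<p$, the element $D_iM$ is a $P$-invariant of the free module $R_{p-i}$, so it lies in the image of $\Tr_P$. The last sum is therefore $\Tr_P(h)$ for some $h\in R_p$. If $h=D_ph'$, then $(M^2-\Tr_Ph')/2$ is the required lift. It follows that $L_{2p}$ is a direct summand of $R_{2p}$.

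Let $K'=D_1(L_{2p})$. Since $L_{2p-1}$ is free, the lemma is equivalent to the vanishing of the map $H^1(E,L_{2p})\to H^1(E,K')$. The same equivalence holds for each subgroup $P$ of order $p$, where multiplication by $y$ is injective by Lemma \ref{lem:cyclic}(1) and (3). So $H^1(P,L_{2p})\to H^1(P,K')$ is zero for every $P$. We conclude by \eqref{eq:cor}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:key}]
In degree $-2$, corestriction is the inclusion $H_1(P,\F)\to H_1(E,\F)$. Hence $\theta=\cores_P^E(\eta^{-1})$ is nonzero. Lemmas \ref{lem:first} and \ref{lem:second} give $y^2\theta\neq0$. By Lemma \ref{lem:cyclic}(3) and the projection formula, $y^2\theta$ is a scalar multiple of $\cores_P^E(\eta N_c^2)$.
\end{proof}

\section{The class $\nu$ on $BH_k$}\label{sec:nu}
Let $E$ have rank $k$. Put $T=\Gm^E/\Gm$ and $H_k=T\rtimes E\subset PGL_{p^k}$, so that $\Ch^*(BT)=S$.

Fix $P=\langle c\rangle\subset E$ of order $p$. Let $N\in\CH^p(B(T\rtimes P))$ be the top Chern class of the representation $W$ induced from the character $x_c-x_0$ of $T$. Then $N|_T=N_c$. We now also write $\eta$ for the first Chern class of a nontrivial character of $P$. Define the $p$-torsion class
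\begin{equation}\label{eq:nu}
\nu=\rho\cdot\tr_{T\rtimes P}^{H_k}(N)\in\CH^{2p+1}(BH_k).
\end{equation}

The following identity is close to Vistoli's calculations for $H_1$ in \cite{Vi}. We give a direct proof.

\begin{lemma}\label{lem:rho}
In $\Ch^*(B(T\rtimes P))$ we have $\eta N=\lambda\rho$ for some $\lambda\in\F^\times$.
\end{lemma}
\begin{proof}
Forgetting the coordinates outside $P$ gives a homomorphism $T\rtimes P\to H_1$ which respects the central extensions by $\Gm$. The classes $\eta$, $N$ and $\rho$ are pulled back along it. So we may assume $E=P$.

On $V^2=\Hom(P,\mu_p)\times P$, the class $N$ restricts to $\prod_i(\xi+i\eta)=\xi^p-\xi\eta^{p-1}$. By \eqref{eq:rhoV}, there is a $\lambda\neq0$ such that $u=\eta N-\lambda\rho$ vanishes on $V^2$. It also vanishes on $T$.

Let $\pi:\mathbb P(W)\to\mathrm{pt}$ be the projection, and let $h$ be the hyperplane class. The open set where all coordinates are nonzero is $H_1/V^2$, so $\pi^*u$ is supported on its complement. The group $P$ permutes the coordinate strata of the complement freely. Hence $\pi^*u$ is a transfer from $T$, and so is $u=\pi_*(h^{p-1}\pi^*u)$. Write $u=\tr(a)$ with $a\in S_{p+1}$.

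We have $\Tr_P(a)=u|_T=0$. Lemma \ref{lem:cyclic}(2) and (3), in Tate degree $-1$, give $a=N_cb+(\sigma-1)a'$ with $b\in S_1$. Thus $u=N\tr(b)$. The group $\Ch^1(BH_1)$ is spanned by $\eta$, and $\tr(b)$ vanishes on $V^2$ by Mackey's formula. Therefore $\tr(b)=0$ and $u=0$.
\end{proof}

\begin{proposition}\label{pro:nu}
Let $k\geq2$, and regard $\nu$ as an element of $\Ch^*(BH_k)$.
\begin{enumerate}
\item $\cl\nu\neq0$.
\item $c_1(\chi)\nu=0$ for every character $\chi$ of $E$.
\item $\nu$ vanishes on $T\rtimes E'$ for every subgroup $E'\subset E$ of index $p$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Lemma \ref{lem:rho}, $\lambda\nu=\tr(\eta N^2)$. The spectral sequence of $BT\to BH_k\to BE$ has $E_2^{i,2d}=H^i(E,S_d)$, and its odd rows are zero. The transfer preserves the filtration and induces corestriction on $E_2$. So $\cl(\lambda\nu)$ has filtration at least $2$, and is represented by $\cores_P^E(\eta N_c^2)\in E_2^{2,4p}$. This element is nonzero by Proposition \ref{pro:key}. The only differential that could hit it starts from $E_2^{0,4p+1}=0$.

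(2) The restriction of $c_1(\chi)$ to $P$ is a multiple of $\eta$. So $c_1(\chi)\nu$ is a multiple of
\[\rho\tr(\eta N)=\lambda\rho^2\tr(1)=\lambda[E:P]\rho^2=0.\]

(3) If $P\not\subset E'$, the restriction is $\rho$ times a transfer from $T$. This is zero because $\rho|_T=0$. Now suppose $P\subset E'$. Conjugation by $g\in E$ fixes $\eta$ and $\rho$, so
\[\lambda\rho\cdot gN=\eta N\cdot gN=N\cdot g(\eta N)=\lambda\rho N.\]
Thus the $p$ terms in Mackey's formula are equal, and their sum is zero.
\end{proof}

\section{A transfer from centralizers}\label{sec:transfer}
Carlson \cite{Ca} related the associated primes in the cohomology of a finite group to transfers from centralizers. We need a version of this idea for algebraic cycles and for subgroups of infinite index. The construction is an algebraic form of the Becker--Gottlieb transfer \cite{BG}; compare Totaro's theorem in \cite[Theorem 2.1]{Ve}.

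Let $G$ be a connected reductive group, $A\subset G$ an elementary abelian subgroup, $C$ its centralizer, and $\mathcal W=N_G(A)/C$. Choose a smooth projective equivariant compactification $Y$ of $G/C$ whose boundary $D=\bigcup D_i$ has simple normal crossings. Let $\pi:Y\to\mathrm{pt}$ be the projection, and let $\varepsilon$ be the equivariant top Chern class of $T_Y(-\log D)$.

On $D_i$ this bundle has a trivial equivariant line subbundle, so $\varepsilon|_{D_i}=0$. For $x\in\CH^*(BC)=\CH_G^*(G/C)$, choose an extension $\tilde x\in\CH_G^*(Y)$ and put
\[\tau(x)=\pi_*(\tilde x\,\varepsilon)\in\CH^*(BG).\]
This is independent of $\tilde x$, and $\tau$ is $\CH^*(BG)$-linear.

Call $x\in\Ch^*(BC)$ \emph{essential} if it vanishes on the centralizer in $C$ of every element of order $p$ in $C\setminus A$. The essential classes form an ideal.

\begin{lemma}\label{lem:restriction}
If $x$ is essential, then $\cl\tau(x)|_C=\sum_{w\in\mathcal W}w\cl x$.
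\end{lemma}
\begin{proof}
By Lemma \ref{lem:central}, we may invert $\Sigma$ and apply the fixed point formula
\[\pi_*(\tilde x\varepsilon)=\sum_F\pi_{F*}\left(\frac{(\tilde x\varepsilon)|_F}{e(\mathcal N_F)}\right).\]
Here $F$ runs over the $C$-orbits of components of $Y^A$, and $\mathcal N_F$ is the normal bundle. If $F\subset D$, then $F$ lies in one $D_i$, and its term is zero.

Otherwise, $A$ acts trivially on the local equations of $D$ along $F$. So $F$ meets $D$ transversally, and the moving part of $T_Y(-\log D)|_F$ is $\mathcal N_F$. The term of $F$ is then $\pi_{F*}(\tilde x|_F\,\varepsilon_F)$, where $\varepsilon_F$ is the top Chern class of $T_F(-\log(F\cap D))$.

We have $(G/C)^A=\{gC\mid g^{-1}Ag\subset C\}$. At each of its points, the tangent space is the image of $\operatorname{Lie}(G)^A=\operatorname{Lie}(C)$. So its $C$-orbits are open and closed, and $F\setminus D$ is the orbit of one point $gC$. The restriction of $\tilde x$ to this orbit corresponds to the restriction of $x$ to
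\[C\cap g^{-1}Cg=C_C(g^{-1}Ag).\]
If $g^{-1}Ag\neq A$, this restriction is zero. Then $\tilde x|_F$ comes from the divisors $F\cap D_i$, and is killed by $\varepsilon_F$. If $g^{-1}Ag=A$, then $F$ is a point, and its term is the conjugate of $x$ by $g$. These points are indexed by $\mathcal W$.
\end{proof}

\begin{proposition}\label{pro:transfer}
Let $x$ be a homogeneous essential class with $\cl x\neq0$. Then $\cl\tau(fx)|_C\neq0$ for some homogeneous $f\in\Ch^*(BC)$.
\end{proposition}
\begin{proof}
The group $A$ is central in $C$, and $\mathcal W$ acts faithfully on it. By Theorem \ref{thm:Q}(2), the ring homomorphisms
\[\Ch^*(BC)\to\Ch^*(BA),\qquad f\mapsto(wf)|_A\qquad(w\in\mathcal W)\]
are distinct. By Dedekind's lemma they are linearly independent over the fraction field of $\Ch^*(BA)$. So there are homogeneous classes $f_1,\dots,f_{|\mathcal W|}$ with $\delta=\det(wf_j)\notin\fp_A$.

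Suppose that $\cl\tau(f_jx)|_C=0$ for all $j$. By Lemma \ref{lem:restriction} we get $\sum_w\cl(wf_j)\cdot w\cl x=0$ for all $j$, and hence $\cl\delta\cdot\cl x=0$. This contradicts Lemma \ref{lem:central}(1).
\end{proof}

\section{The embedded primes $\fp_{s,k}$}\label{sec:primes}
Fix $s\geq0$ and $k\geq2$ with $s+k\leq r$. Let $G=PGL_n$ and $A=A_{s,k}$, and let $C$ be the centralizer of $A$. Let $T'$ be the diagonal torus of $PGL(\C[E]\otimes\C^l)$, whose coordinates are indexed by $E\times\{1,\dots,l\}$.

\begin{lemma}\label{lem:centralizer}
We have $C=V^{2s}\times(T'\rtimes E)$ and $A=V^{2s}\times T'[p]^E$.
\end{lemma}
\begin{proof}
An element $t\in T'$ is $E$-fixed exactly when $t(g,i)=\chi(g)t(0,i)$ for some character $\chi$ of $E$. This gives the formula for $A$.

The centralizer of $V^{2s}$ is $V^{2s}\times PGL_{n/p^s}$. The group $T'[p]^E$ separates the coordinates, so its centralizer in $PGL_{n/p^s}$ consists of monomial matrices. Since $p$ is odd, a permutation which centralizes $\mu_p^l/\mu_p$ preserves each block $E\times\{i\}$. If it also centralizes $\Hom(E,\mu_p)$, then it multiplies each character of $E$ by a constant. It is therefore translation by one element of $E$.
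\end{proof}

Let $\phi:C\to E$ be the projection, and put $C_{E'}=\phi^{-1}(E')$. Restriction to the first block gives a homomorphism $q:C\to H_k$, which has a diagonal section. Put $x=q^*\nu$.

\begin{lemma}\label{lem:x}
The class $x$ is essential, and $\cl x\neq0$. Every element of $\fp_A\subset\Ch^*(BC)$ has a power which kills $x$. Every element of $\fp_A\subset H^{ev}(BC)$ has a power which kills $\cl x$.
\end{lemma}
\begin{proof}
Proposition \ref{pro:nu}(1) and the section give $\cl x\neq0$.

Let $g\in C\setminus A$ have order $p$. If $\phi(g)=0$, then $g$ is not fixed by $E$. Its centralizer lies in some $C_{E'}$ with $E'$ of index $p$, and Proposition \ref{pro:nu}(3) applies. If $\phi(g)\neq0$, choose a character $\chi$ of $E$ which is nontrivial on $g$. The centralizer of $g$ is the direct product of $\langle g\rangle$ and the kernel of $\chi$ in that centralizer. So $c_1(\chi)$ is not a zero divisor in its mod $p$ Chow ring, and Proposition \ref{pro:nu}(2) applies. Hence $x$ is essential.

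Let $h$ be $\Ch^*$ or $H^{ev}$. Let $J\subset h(BC)$ be the ideal generated by the classes $c_1(\chi)$ and by all transfers from the groups $C_{E'}$ with $E'$ of index $p$. By Proposition \ref{pro:nu} and the projection formula, $J$ kills $x$, respectively $\cl x$. It remains to show that every prime containing $J$ contains $\fp_A$.

By Theorem \ref{thm:Q}, such a prime is the kernel of evaluation at a point $z\in B\otimes\Omega$. Since all $c_1(\chi)$ vanish at $z$, we may take $B=V^{2s}\times T'[p]$. Suppose that $z$ is not fixed by $E$, and choose $E'$ of index $p$ containing its stabilizer. The points $gz$, for $g\in E/E'$, are pairwise non-conjugate in $C_{E'}$. They define distinct homomorphisms $h(BC_{E'})\to\Omega$. By Dedekind's lemma there is an $f$ with
\[\tr(f)(z)=\sum_{g\in E/E'}f(gz)\neq0,\]
a contradiction. Thus $z\in B^E\otimes\Omega=A\otimes\Omega$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:nil} and \ref{thm:primes}]
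Choose $f$ as in Proposition \ref{pro:transfer}, lift it to $\CH^*(BC)$, and put
\[\nu_{s,k}=\tau(f\cdot q^*\nu).\]
This is a $p$-torsion class. If $s=0$, then $q^*\rho=\rho|_C$, so $\nu_{0,k}$ is a multiple of $\rho$ by the linearity of $\tau$.

Let $a\in\Ch^*(BG)$ be homogeneous. If $a\in\fp_A$, then a power of $a$ kills $\nu_{s,k}$ modulo $p$, by Lemma \ref{lem:x} and linearity. If $a\notin\fp_A$, then $\cl(a\nu_{s,k})|_C\neq0$ by Lemma \ref{lem:central}(1). So $\sqrt{\Ann(\nu_{s,k})}=\fp_A$.

In cohomology, Lemma \ref{lem:central}(1) again gives $\Ann(\cl\nu_{s,k})\subset\fp_A$. By Theorem \ref{thm:Q}, the map $\cl$ induces a homeomorphism of prime spectra which matches the two primes $\fp_A$. The reverse inclusion of radicals therefore follows from the statement for the Chow ring.

The group $A$ is properly contained in $V^{2s}\times T'[p]$, so $\fp_A$ is not minimal. Let $B$ be a maximal elementary abelian subgroup of $G$. There is an $a\in\fp_A\setminus\fp_B$, and $\Ch^*(BB)$ is a domain. Hence $\nu_{s,k}|_B=0$. By Theorem \ref{thm:Q}(1), some power of $\nu_{s,k}$ is divisible by $p$. The next power is zero, because $p\nu_{s,k}=0$. As a torsion class, $\nu_{s,k}$ also vanishes on the maximal torus.

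Finally, the commutator form on $A_{s,k}$ has rank $2s$, and its centralizer has $p^{2s+k}$ components. So the groups $A_{s,k}$ are pairwise non-conjugate, and the primes are distinct. Theorem \ref{thm:nil} is the case $(s,k)=(0,2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:depth}]
For $n=p^r$, the associated prime $\fp_{0,r}$ has dimension $r$, which bounds the depth. If $B$ has rank greater than $r$, choose a homogeneous $a\in\fp_{0,r}\setminus\fp_B$. A power of $a$ kills $\cl\nu_{0,r}$. By Lemma \ref{lem:central}(1), $\cl\nu_{0,r}$ vanishes on the centralizer of $B$.
\end{proof}

\section{On the support of the undetected classes}\label{sec:support}
We say that a group $K$ is \emph{detected} if $H^*(BK)$ is detected by its elementary abelian subgroups. Products of general linear groups and elementary abelian groups are detected. So are $PGL_p$ and $H_1$, by \cite[Lemma 2.3 and its proof, Theorem 2.4]{VV}. For these two groups it suffices to use $T[p]$ and $V^2$.

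For an elementary abelian group $E$, possibly trivial, and positive integers $m_1,\dots,m_t$, put
\[K(E;m_1,\dots,m_t)=\Bigl(\prod_{i=1}^tGL_{m_i}^E\Big/\Gm\Bigr)\rtimes E.\]

\begin{lemma}\label{lem:detected}
If $p^2\nmid|E|m_1$, then $K=K(E;m_1,\dots,m_t)$ is detected.
\end{lemma}
\begin{proof}
Let $a$ be the $p$-part of $m_1$. Splitting $m_1$ into $a$ and $m_1-a$ gives a subgroup of the same form, with quotient $\Gr(a,m_1)^{E}$ up to homotopy. The Euler characteristic of this quotient is prime to $p$, so restriction to the subgroup is injective \cite{BG}. We may therefore assume that $|E|m_1$ is $1$ or $p$. In the first case $K$ is a product of general linear groups.

In the second case, $K$ maps onto $G_0=K(E;m_1)$, which is $PGL_p$ or $H_1$. Let $\bigoplus_{e\in E}W_e$ be the defining projective representation of $G_0$, with $\dim W_e=m_1$. For $M$ large, $H^*(BK)$ agrees in any given range of degrees with $H_{G_0}^*(Y)$, where
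\[Y=\prod_{i\geq2}\prod_{e\in E}\Gr(m_i,W_e\otimes\C^M).\]
For $B=T[p]$ or $B=V^2$, let $\Sigma_B$ be the set of non-nilpotent homogeneous classes in $H^{ev}(BB)$. We claim that
\begin{equation}\label{eq:inj}
H_{G_0}^*(Y)\to\prod_B\Sigma_B^{-1}H_B^*(Y)
\end{equation}
is injective.

Let $\Gm$ act on $\C^M$ with distinct weights. This action commutes with $G_0$. The Bia\l ynicki-Birula decomposition expresses the cohomology of $Y$ as a direct sum of shifts of the cohomology of the fixed components. It is induced by the closures of the graphs of the attracting maps \cite{Br}. These correspondences are $G_0$-invariant, so the decomposition holds equivariantly and is compatible with restriction to subgroups. It thus suffices to prove the claim for each $G_0$-orbit $Y'$ of fixed components.

If $Y'$ is a point, the claim is the detection of $G_0$. Otherwise there are two possibilities. For $G_0=H_1$ we have $Y'=H_1/T$. For $G_0=PGL_p$, the variety $Y'$ is a product of Grassmannians of $\C^p$ with a factor $\Gr(j,p)$, $0<j<p$. It is then induced from a parabolic subgroup whose Weyl group has order $j!(p-j)!$, which is prime to $p$. In both cases $H_{G_0}^*(Y')$ injects into $H_T^*(Y')$. The latter is free over $H^*(BT)$, so it injects into $\Sigma_{T[p]}^{-1}H_{T[p]}^*(Y')$. This proves the claim.

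Now let $u\in H^*(BK)$ vanish on all elementary abelian subgroups. A component $F$ of $Y^B$ parametrizes invariant subspaces with prescribed multiplicities of irreducible constituents. Thus $BB\times F\to BK$ factors through $B(B\times L)$, for a homomorphism $B\times L\to K$ with $L$ a product of general linear groups. Since $B\times L$ is detected, $u$ vanishes in $H_B^*(Y^B)$. Lemma \ref{lem:central}(2) and \eqref{eq:inj} give $u=0$.
\end{proof}

\begin{lemma}\label{lem:dichotomy}
Let $B\subset PGL_n$ be elementary abelian. Then $B$ is conjugate to a subgroup of some $A_{s,2}$, or its centralizer is detected.
\end{lemma}
\begin{proof}
Split off the nondegenerate part of the commutator form. After conjugation, $B=V^{2s}\times B_0$, where $B_0\subset PGL_{n/p^s}$ is diagonal. The characters of $B_0$ act freely by translation on the possible weights of its preimage in $GL_{n/p^s}$. Let $E$ be the group of translations which preserve the weight multiplicities, and let $m_1,\dots,m_t$ be the multiplicities on the $E$-orbits of weights that occur. The centralizer of $B$ is
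\[V^{2s}\times K(E;m_1,\dots,m_t).\]
If $p^2\nmid|E|m_i$ for some $i$, it is detected by Lemma \ref{lem:detected}.

Otherwise, there is a free action of $(\Z/p)^2$ on a basis of weight vectors which centralizes $B_0$. If $E$ has rank at least $2$, use a subgroup of $E$. If not, combine $E$ with permutations inside the weight spaces. Lemma \ref{lem:centralizer} then gives $B\subset A_{s,2}$.
\end{proof}

The last lemma is Carlson's argument \cite{Ca}, written for compact Lie groups.

\begin{lemma}\label{lem:Carlson}
If $u\in H^*(BG)$ has annihilator $\fp_B$, then $u$ is nonzero on the centralizer $C$ of $B$.
\end{lemma}
\begin{proof}
Up to conjugacy in $C$, there are finitely many $G$-conjugates of $B$ in $C$ other than $B$. By Theorem \ref{thm:Q}, some $f\in H^{ev}(BC)$ is nilpotent on all of them and not on $B$. By Dedekind's lemma, as in Proposition \ref{pro:transfer}, we may replace $f$ by a multiple so that $\sum_{w\in N_G(B)/C}(wf)|_B$ is not nilpotent.

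Let $\tr(f)\in H^{ev}(BG)$ be the Becker--Gottlieb transfer. Transfers to $B$ from its proper subgroups are zero. So the double coset formula \cite{Fe} shows that $\tr(f)|_B$ equals the sum above, modulo nilpotents. Hence $\tr(f)\notin\fp_B$, and
\[\tr(f\cdot u|_C)=\tr(f)\,u\neq0.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:support}]
By Duflot \cite{Du2}, every associated prime of $H^*(BPU_n)$ has the form $\fp_B$. Let $\fp_B=\Ann(u)$, and suppose that it contains no $\fp_{s,2}$. By Lemmas \ref{lem:dichotomy} and \ref{lem:Carlson}, $u$ is nonzero on some elementary abelian subgroup, and hence on a maximal one $B'$. Then $\Ann(u)\subset\fp_{B'}$, so $\fp_B$ is minimal. This proves the first assertion.

The argument also shows that $u\notin\mathfrak D(n)$. So every associated prime of $\mathfrak D(n)$ contains some $\fp_{s,2}$. Conversely, $\cl\nu_{s,2}\in\mathfrak D(n)$ has support $V(\fp_{s,2})$ by Theorem \ref{thm:primes}. This gives the formula for the support.

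The prime $\fp_{s,2}$ has dimension $n/p^{s+2}+2s+1$. This is largest for $s=0$, since
\[n/p^2-n/p^{s+2}\geq p^s-1\geq2s.\qedhere\]
\end{proof}

\end{document}
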